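\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calV}{\mathcal V}

\title{The orbit method for valuations on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smooth valuations on a compact Lie group form an algebra under convolution, which contains both the smooth measures and the coefficients of the tube formula. We classify its simple modules, without any continuity assumption. Apart from the trivial one, they consist of primitive differential forms on coadjoint orbits with values in homogeneous vector bundles. Together they separate valuations up to a nilpotent ideal.

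As a consequence, we find all irreducible representations of the algebra of bi-invariant valuations, show that this algebra is non-commutative as soon as there are four positive roots, and compute the spectrum of the surface area. We also obtain an analogue of Alesker's irreducibility theorem on compact symmetric spaces of rank one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The theorem of Peter and Weyl describes the convolution algebra of smooth measures on a compact Lie group $G$ through its irreducible representations. However, many natural quantities attached to a subset $Z\subset G$ are not measures. The classical examples go back to Hotelling \cite{hotelling} and Weyl \cite{weyl}. They are the Taylor coefficients
\[
\upsilon_j(Z)=\frac1{j!}\left.\frac{d^j}{d\epsilon^j}\right|_{0}\vol(Z_\epsilon)
\]
of the volume of the tube of radius $\epsilon$ about $Z$. These functionals are finitely additive, and they belong to Alesker's space $\calV^\infty(G)$ of smooth valuations \cite{alesker_survey,solanes_trillo}. In this paper we prove a Peter--Weyl theorem for this larger space.

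Convolution of valuations was first defined by Bernig and Fu \cite{bernig_fu} for translation-invariant valuations on a vector space, where it encodes Minkowski addition. It is a main tool for computing kinematic formulas \cite{hig}, and it gives the algebra in which the Hodge--Riemann relations of \cite{bkw} hold. Alesker and Bernig \cite{alesker_bernig} later constructed an associative convolution on $\calV^\infty(G)$, which extends the convolution of measures and reflects the product of subsets of $G$.

Only small parts of this algebra have been understood so far. Bernig, Faifman, and Kotrbat\'y \cite{bfk1} expressed the convolution of invariant valuations by differential forms. They showed that the subalgebra $\calV^\infty(G)^{G\times G}$ of bi-invariant valuations is infinite-dimensional unless $G$ is $S^3$ or $\mathrm{SO}(3)$, and they computed it for $S^3$. They also identified its associated graded algebra with the Bernig--Fu algebra of $\Ad$-invariant valuations on the Lie algebra $\g$, which is commutative and has a single simple module. In \cite{bfk2}, the same authors proved that the tube coefficients span the subalgebra generated by the surface area $\upsilon_1$. We are not aware of earlier work on the representations of either algebra.

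We will see that these algebras behave very differently from the Bernig--Fu algebra. As in Kirillov's orbit method \cite{kirillov}, their representations are governed by the symplectic geometry of coadjoint orbits.

Throughout, $G$ is a compact connected Lie group of dimension $n\geq2$. We fix a bi-invariant riemannian metric, use it to identify $\g^*$ with $\g$, and write $\vol$ for the Haar probability measure. For each adjoint orbit $\calO$ in the unit sphere of $\g$ we choose a point $\xi\in\calO$, with stabilizer $L$. Let $2m=\dim\calO$, let $\varpi$ be the Kirillov symplectic form, and let $\Lambda$ be the contraction dual to $\varpi\wedge\bullet$. For an irreducible representation $(\sigma,V_\sigma)$ of $L$, denote by $C_\sigma=\bigoplus_k C^k_\sigma$ the space of smooth forms on $\calO$ with values in $G\times_LV_\sigma$, and by $P_\sigma^k=C^k_\sigma\cap\ker\Lambda$ the primitive $k$-forms.

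We call $\sigma$ \emph{exceptional} if $d\sigma$ vanishes on $\lf\cap\xi^\perp$. In that case $G\times_LV_\sigma$ is a line bundle, and the curvature of its canonical connection $\nabla$ is a multiple of $\varpi$. For $0\leq k\leq m$ we define
\[
\calM^k(\calO,\sigma)=
\begin{cases}
P^k_\sigma&\text{if $\sigma$ is not exceptional,}\\
C^k_\sigma\cap\ker\nabla^{2m-2k+1}&\text{if $\sigma$ is exceptional and non-trivial,}\\
d\Lambda d\,(P^k_\sigma)&\text{if $\sigma$ is trivial.}
\end{cases}
\]
In all three cases this is a space of primitive $k$-forms.

A module is called simple if the action is non-zero and there are no non-zero proper submodules. No topology enters this definition. The \emph{trivial module} is $\C$, on which a valuation $\phi$ acts by $\phi(G)$.

\begin{MainTheorem}\label{thm:classification}
The spaces $\calM^k(\calO,\sigma)$ are naturally modules over the convolution algebra $\calV^\infty(G)$. The non-zero ones among them, together with the trivial module, are simple and pairwise non-isomorphic, and every simple $\calV^\infty(G)$-module is isomorphic to one of them. The valuations that act by zero on all these modules form a nilpotent ideal.
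\end{MainTheorem}

The action is easy to describe. Up to a multiple of the Euler characteristic, a valuation is the same as a certain closed $n$-form on the sphere bundle $SG$. The left and right trivializations of $SG$ make the part lying over $\calO$ a correspondence from $\calO$ to itself, and the form serves as an integral kernel.

For bi-invariant valuations, the theorem gives a Fourier transform with values in finite matrices.

\begin{MainTheorem}\label{thm:biinvariant}
The simple modules of $\calV^\infty(G)^{G\times G}$ are the trivial module and the non-zero spaces $\calM^k(\calO,\sigma)^G$ of invariant forms. They are finite-dimensional and pairwise non-isomorphic, and a bi-invariant valuation is invertible if and only if it acts invertibly on each of them. They are all one-dimensional if and only if $G$ has at most three positive roots.
\end{MainTheorem}

In particular, the convolution of bi-invariant valuations is non-commutative on every compact simple Lie group not of type $A_1$ or $A_2$. This contrasts with the case of vector spaces, and with the convolution of class functions. By \cite{bfk1}, the bi-invariant valuations on any connected Lie group with a bi-invariant metric are those of a compact quotient, so Theorem \ref{thm:biinvariant} covers these groups as well.

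The tube formula becomes diagonal under this transform. We regard roots $r$ as real functionals on the Lie algebra $\mathfrak t$ of a maximal torus, so that $\ad_\xi$ has the eigenvalues $ir(\xi)$. Let $\rho$ be half the sum of the positive roots.

\begin{MainTheorem}\label{thm:tubes}
The tube coefficient $\upsilon_j$ acts on $\calM^k(\calO,\sigma)^G$ by the scalar $\kappa^j/j!$, where $\kappa=-d\sigma(\xi)$. The spectrum of the surface area $\upsilon_1$ in $\calV^\infty(G)^{G\times G}$ is the interval $i[-2|\rho|,2|\rho|]$ if $G$ has rank at least two, and it is $\{0,\pm2i|\rho|\}$ if $G$ has rank one.
\end{MainTheorem}

This explains the observation of \cite{bfk2} that the tube coefficients of a semisimple group span a finite-dimensional space only in rank one.

If $G$ acts transitively on a manifold $X$, then $\calV^\infty(X)$ is a $\calV^\infty(G)$-module \cite{alesker_bernig}. Alesker's irreducibility theorem \cite{alesker_irreducibility} concerns translation-invariant valuations of a fixed degree and parity. In our last result the role of the degree is played by the eigenvalue of the operator $\partial\psi(Z)=\frac{d}{d\epsilon}\big|_0\psi(Z_\epsilon)$, which was studied by Solanes and Trillo \cite{solanes_trillo}.

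\begin{MainTheorem}\label{thm:rank_one}
Let $X$ be a simply connected compact symmetric space of rank one, and let $G$ be the identity component of its isometry group. Every eigenspace of $\partial$ in $\calV^\infty(X)/\C\chi$ with non-zero eigenvalue is a simple $\calV^\infty(G)$-module.
\end{MainTheorem}

Several of our ingredients are classical. The relation between $T^*G$ and the coadjoint orbits is that of the cotangent groupoid \cite{cdw}, and composing conormal cycles as correspondences is standard in microlocal sheaf theory \cite{ks}. The operators $[\Lambda,d]$ and $d\Lambda d$ come from symplectic Hodge theory \cite{brylinski,yan,tseng_yau}. The shape of our list, with generic tensor modules and exceptional modules cut out by differential operators, resembles Rudakov's classification for Lie algebras of hamiltonian vector fields \cite{rudakov}, although we do not use that result.

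We do not determine the structure of the nilpotent ideal in Theorem \ref{thm:classification}. In particular, for groups with at most three positive roots we prove commutativity of $\calV^\infty(G)^{G\times G}$ only modulo a nilpotent ideal.

\subsection{Plan of the paper}
Section \ref{sec:convolution} recalls the description of valuations and their convolution by differential forms. In Section \ref{sec:representation} we attach a representation to each orbit. Its image is determined in Section \ref{sec:image}, which yields the simple modules. In Section \ref{sec:localization} we show that there are no others, proving Theorem \ref{thm:classification}. Theorems \ref{thm:biinvariant} and \ref{thm:tubes} are proved in Section \ref{sec:biinvariant}, and Theorem \ref{thm:rank_one} in Section \ref{sec:rank_one}.

\section{Valuations and their convolution}\label{sec:convolution}

In this section we collect the facts about valuations that will be used, and prove that small forms have a convergent Neumann series. All forms are complex-valued.

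\subsection{Smooth valuations}
Let $X$ be a closed connected oriented riemannian manifold with $\dim X\geq2$. Denote by $\pi:SX\to X$ the sphere bundle, by $\alpha$ its contact form, and by $R$ the Reeb vector field. A form $\beta$ on $SX$ is \emph{vertical} if $\alpha\wedge\beta=0$.

By Rumin \cite{rumin}, for each form $\omega$ of degree $\dim X-1$ there is a unique vertical form $\omega'$ such that $D\omega:=d(\omega+\omega')$ is vertical. The correction $\omega'$ is the image of $\alpha\wedge d\omega$ under a bundle isomorphism. In particular, $D$ is a differential operator.

A smooth valuation is a functional on compact submanifolds with corners of the form
\[
\phi(Z)=\int_Z\mu+\int_{\nc(Z)}\omega,
\]
where $\mu$ is a top form on $X$ and $\nc(Z)$ is the normal cycle. We write $\phi=[[\mu,\omega]]$. By the theorem of Bernig and Br\"ocker \cite{bernig_broecker}, the closed vertical form
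\[
\tau_\phi=D\omega+\pi^*\mu
\]
depends only on $\phi$, and it vanishes if and only if $\phi$ is a multiple of the Euler characteristic $\chi$. If $\phi(X)=0$, then $\mu$ is exact, and by Stokes' theorem $\phi$ can be written as $[[0,\omega]]$. By \cite[Proposition 4.2]{solanes_trillo}, we have $\partial\phi=[[0,\iota_R\tau_\phi]]$, so that
\begin{equation}\label{eq:derivative}
\tau_{\partial\phi}=\calL_R\tau_\phi .
\end{equation}

\subsection{Convolution}
Let $S\subset\g$ be the unit sphere. Left translations identify $SG$ with $G\times S$, and $\alpha=\langle\xi,g^{-1}dg\rangle$ at the point $(g,\xi)$. We regard $\vol$ as an $n$-form on $SG$.

Suppose that $G$ acts transitively and isometrically on $X$. For $\eta\in S_xX$, the functional $Z\mapsto\langle\eta,Z\cdot x\rangle$ on $\g$ is non-zero, and so it determines a direction $J(\eta)\in S$. On $G\times SX$ consider the maps
\[
p_1(g,\eta)=(g,J(\eta))\in SG,\qquad p_2(g,\eta)=\eta\in SX,\qquad p(g,\eta)=g\eta\in SX.
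\]
For $\beta_1\in\Omega^n(SG)$ and $\beta_2\in\Omega(SX)$ put
\begin{equation}\label{eq:convolution}
\beta_1*\beta_2=\pm\,p_*(p_1^*\beta_1\wedge p_2^*\beta_2),
\end{equation}
with the sign for which $\vol*\beta_2$ is the average of the translates of $\beta_2$.

\begin{Proposition}[\cite{alesker_intgeo,alesker_bernig}]\label{prop:convolution}
For $\phi\in\calV^\infty(G)$ and $\psi\in\calV^\infty(X)$ one has $\tau_{\phi*\psi}=\tau_\phi*\tau_\psi$.
\end{Proposition}

This is what the formulas for exterior products and push-forwards in these references amount to. Indeed, $\phi*\psi$ is the push-forward of $\phi\boxtimes\psi$ under the action map. On the open set of covectors of $G\times X$ with both components non-zero, the current of $\phi\boxtimes\psi$ is the pull-back of $\tau_\phi\wedge\tau_\psi$. The current of the push-forward is obtained by restricting to the covectors pulled back from $X$ and integrating over the fibers. By transitivity these covectors lie in that open set, and we arrive at \eqref{eq:convolution}. For invariant valuations on $G$, the result is written out in \cite[Theorem A]{bfk1}.

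For $X=G$ we have $J(g,\xi)=\Ad_g\xi$. Thus \eqref{eq:convolution} is integration over the fibers of the groupoid multiplication
\[
\big((g_1,\Ad_{g_2}\xi),(g_2,\xi)\big)\mapsto(g_1g_2,\xi).
\]
It is associative on $n$-forms by Fubini's theorem. It is also local over $S$: for an $\Ad$-invariant function $\zeta$ on $S$,
\begin{equation}\label{eq:local}
\zeta\,(\beta_1*\beta_2)=(\zeta\beta_1)*\beta_2=\beta_1*(\zeta\beta_2).
\end{equation}

By Proposition \ref{prop:convolution}, $\C\chi$ is an ideal of $\calV^\infty(G)$. Its square is zero, since $\chi*\chi=\chi(G)\chi=0$. It therefore acts by zero on every simple module, and we may work with
\[
\calA=\calV^\infty(G)/\C\chi=\{\tau_\phi:\phi\in\calV^\infty(G)\}.
\]
We write $\calA^0=\{\tau_\phi:\phi(G)=0\}$. It consists of all $D\omega$, or equivalently of all exact vertical $n$-forms.

\subsection{Neumann series}
Let $\|\bullet\|_k$ denote the $C^k$-norm on $\Omega^n(SG)$. The following argument is due to Brandenburg \cite{brandenburg}.

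\begin{Lemma}\label{lem:neumann}
There is a constant $c>0$ such that $\sum_{j\geq1}\beta^{*j}$ converges in the $C^\infty$-topology whenever $\|\beta\|_0<c$.
\end{Lemma}

\begin{proof}
The interpolation inequality for products on a closed manifold, applied to \eqref{eq:convolution}, gives
\[
\|\beta_1*\beta_2\|_k\leq c_k\big(\|\beta_1\|_k\|\beta_2\|_0+\|\beta_1\|_0\|\beta_2\|_k\big).
\]
Hence $2c_k\|\bullet\|_k$ is submultiplicative, and $s_k=\lim_j\|\beta^{*j}\|_k^{1/j}$ exists. Taking $\beta_1=\beta_2=\beta^{*j}$, we get $s_k^2\leq s_ks_0$. Thus $s_k\leq s_0\leq2c_0\|\beta\|_0$ for every $k$, and $c=1/(2c_0)$ works.
\end{proof}

\section{The representation attached to an orbit}\label{sec:representation}

We fix an orbit $\calO=\Ad_G\xi\subset S$ and turn forms on $SG$ into integral operators on $\Omega(G)$. The two properties of $\tau_\phi$, being closed and being vertical, then become commutation relations. We also show that the kernel of the resulting representation is nilpotent along the orbit.

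\subsection{Integral operators}
The stabilizer $L$ is connected, being the centralizer of a torus. Put $\ell=\dim L=n-2m$ and $\lf_0=\lf\cap\xi^\perp$. As $\xi$ is central in $\lf$, the subspace $\lf_0$ is an ideal containing $[\lf,\lf]$.

We regard elements of $\g$ as left-invariant vector fields. Let $\theta\in\Omega^1(G,\lf)$ be the orthogonal projection of the Maurer--Cartan form to $\lf$, and set
\[
\vartheta=\langle\xi,\theta\rangle,\qquad\varpi=d\vartheta.
\]
The form $\varpi$ descends to the symplectic form of $\calO=G/L$. We use the same symbols for the operators of exterior multiplication by $\vartheta$ and $\varpi$. Brackets of operators are graded commutators.

Let $Y=G\times\calO\subset SG$. The map
\[
\Phi:G\times G\to Y,\qquad\Phi(y,x)=(yx^{-1},\Ad_x\xi),
\]
is the quotient by the diagonal right action of $L$, and
\begin{equation}\label{eq:alpha}
\Phi^*\alpha=\vartheta_y-\vartheta_x .
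\end{equation}
A function $Z:G\to\lf$ with $Z(xl)=\Ad_{l^{-1}}Z(x)$ will be called \emph{equivariant}. It defines a vector field on $G$, and the field $(0,Z)$ on $G\times G$ descends to a field $\bar Z$ on $Y$. The Reeb flow $(g,\xi')\mapsto(g\exp(\epsilon\xi'),\xi')$ preserves $Y$, and $R=-\bar\xi$ there.

For a form $\beta$ on $SG$ or on $Y$, and $\gamma\in\Omega^k(G)$, define
\[
T_\beta\gamma=(-1)^{n(k+1)}\int_{x\in G}\Phi^*\beta\wedge\gamma_x\ \in\Omega(G),
\]
with the convention $\int_x a_y\wedge b_x=a_y\int_Gb$. If $\beta$ has degree $n+j$, then $T_\beta$ has degree $j$. Clearly $T_\beta=0$ if and only if the pull-back of $\beta$ to $Y$ is zero.

\begin{Lemma}\label{lem:operators}
\begin{enumerate}
\item $T_{d\beta}=[d,T_\beta]$, $T_{\alpha\wedge\beta}=[\vartheta,T_\beta]$, and $T_{d\alpha\wedge\beta}=[\varpi,T_\beta]$.
\item $T_\beta$ commutes with right translations by $L$, and $[\iota_Z,T_\beta]=0$ for $Z\in\lf$.
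\item If $\deg\beta=n$ and $Z$ is equivariant, then $T_{\iota_{\bar Z}\beta}=-T_\beta\,\iota_Z$.
\item For $f\in C^\infty(G)$ one has $T_{f\vol}\gamma=\int_Gf(g)\,(g\cdot\gamma)\,dg$, where $G$ acts by left translations. Moreover, $T_{\tau_\phi}1=\phi(G)$.
\item For $n$-forms, $T_{\beta_1*\beta_2}=T_{\beta_1}T_{\beta_2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item (1) follows from Stokes' theorem and \eqref{eq:alpha}. For a vector field $Z$ in the variable $x$, the integral of $\iota_Z(\Phi^*\beta\wedge\gamma_x)$ over $x$ vanishes. This gives (3). It also gives (2), because $\Phi^*\beta$ is invariant under the diagonal action of $L$ and is annihilated by $\iota_{(Z,Z)}$ for $Z\in\lf$.

The substitution $x=g^{-1}y$ proves the first part of (4). It also shows that $T_{\tau_\phi}1$ is pointwise the integral of $\tau_\phi$ over a section of $SG\to G$, which is $\int_G\mu=\phi(G)$.

For (5), consider the map $(z,y,x)\mapsto(zy^{-1},\Phi(y,x))\in G\times SG$. It transforms $p_1$, $p_2$, and $p$ into $\Phi(z,y)$, $\Phi(y,x)$, and $\Phi(z,x)$. For fixed $(z,x)$ it is a diffeomorphism onto a fiber of $p$. By Fubini's theorem, (5) holds up to a sign depending only on $n$. The sign is positive, since $\vol*\vol=\vol$ and $T_{\vol}$ is a non-zero idempotent.
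\end{proof}

Hence $\tau\mapsto T_\tau$ is a representation of $\calA$ on $\Omega(G)$, by operators of degree zero that commute with $d$, $\vartheta$, and $\varpi$. By (4), $\calA^0$ is an ideal of codimension one, and the trivial module is indeed a module.

\subsection{Horizontal forms}
Let $\calH\subset\Omega(G)$ consist of the \emph{horizontal} forms, those annihilated by $\iota_Z$ for all $Z\in\lf$. The forms on $\calO$ with values in $G\times_LV_\sigma$ are
\[
C_\sigma=(\calH\otimes V_\sigma)^L .
\]
The $L$-isotypic components of $\calH$ are the spaces $C_\sigma\otimes V_\sigma^*$, and their sum is dense. By Lemma \ref{lem:operators}(2), every $T_\beta$ acts on $\calH$ and on each $C_\sigma$. For equivariant $Z$ and $\gamma\in C_\sigma$ we have
\begin{equation}\label{eq:lie}
\calL_Z\gamma=\iota_Zd\gamma=-d\sigma(Z)\gamma .
\end{equation}
In particular, $\calL_\xi$ acts on $C_\sigma$ by the scalar $\kappa=-d\sigma(\xi)$.

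Let $\calK_\calO\subset\calA^0$ be the ideal of all $\tau\in\calA$ such that $T_\tau$ vanishes on $\calH$.

\begin{Lemma}\label{lem:nilpotent}
A product of $n(n+1)$ elements of $\calK_\calO$ vanishes at every point of $Y$, as a section of $\bigwedge^nT^*SG$.
\end{Lemma}

\begin{proof}
Let $\Omega_j\subset\Omega(G)$ consist of the forms annihilated by any $j+1$ contractions with elements of $\lf$. Then $\Omega_{-1}=0$, $\Omega_0=\calH$, and $\Omega_\ell=\Omega(G)$. Take $\tau\in\calK_\calO$ and $\gamma\in\Omega_j$. Any $j$ contractions turn $\gamma$ into a horizontal form, and they commute with $T_\tau$. Hence $T_\tau\Omega_j\subset\Omega_{j-1}$. It follows that a product of $n+1$ elements of $\calK_\calO$ acts by zero on $\Omega(G)$, and so its pull-back to $Y$ vanishes.

The pull-back of a form to $Y$ vanishes precisely when, at each point of $Y$, the form lies in the ideal generated by the conormal covectors of $Y$. The preimage of $Y$ under each of the submersions $p_1,p_2,p$ is $G\times Y$. Therefore all three pull the conormal bundle of $Y$ back to that of $G\times Y$. By \eqref{eq:convolution}, if $\beta_1$ and $\beta_2$ lie in the $i$-th and $j$-th power of the conormal ideal along $Y$, then $\beta_1*\beta_2$ lies in the $(i+j)$-th power. The $n$-th power is zero, since $Y$ has codimension less than $n$.
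\end{proof}

\section{The image of the representation}\label{sec:image}

We now determine which operators on $C_\sigma$ come from valuations. It is easy to prescribe the operator $T_\beta$ for a vertical form $\beta$; the difficulty is to make the form closed. If $\sigma$ is not exceptional, we do this by differentiating along the $\lf_0$-directions. Otherwise there is an obstruction, which accounts for the second and third families in Theorem \ref{thm:classification}.

\subsection{Lefschetz operators}
On $C_\sigma$, the operators $\varpi$ and $\Lambda$ generate a copy of $\mathfrak{sl}_2$, with $[\varpi,\Lambda]=k-m$ on $C_\sigma^k$. Its adjoint action on linear operators is locally finite, and an operator of degree $j$ has weight $j$. We will use three consequences:
\begin{enumerate}
\item[(L1)] The map $[\varpi,\bullet]$ is injective on operators of degree $-1$.
\item[(L2)] An operator of degree zero that commutes with $\varpi$ also commutes with $\Lambda$.
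\item[(L3)] Every operator of degree zero has the form $u_0+[\varpi,b]$, where $u_0$ commutes with $\varpi$.
\end{enumerate}

If $\sigma$ is exceptional, then it is a character, because $[\lf,\lf]\subset\lf_0$ and $L$ is connected. It is determined by $\kappa$, and it is trivial if and only if $\kappa=0$. By \eqref{eq:lie}, the operator
\[
\nabla=d-\kappa\vartheta
\]
preserves $C_\sigma$. It satisfies $\nabla^2=-\kappa\varpi$.

For trivial $\sigma$ we set $\delta=[\Lambda,d]$. Since $[\varpi,d]=0$, the operators $d$ and $\delta$ span a two-dimensional representation of $\mathfrak{sl}_2$. Together with $d^2=0$, this gives the well-known identities \cite{brylinski,yan}
\[
[\varpi,\delta]=d,\qquad\delta^2=0,\qquad d\delta=-\delta d=d\Lambda d,\qquad[\varpi,d\delta]=0 .
\]

\subsection{Prescribing the operator}
By a \emph{smoothing operator} on $C_\sigma$ we mean an operator of degree zero with a smooth kernel on $\calO\times\calO$.

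\begin{Lemma}\label{lem:prescribe}
Let $u$ be a smoothing operator on $C_\sigma$. There is a vertical form $\beta\in\Omega^n(SG)$ such that $T_\beta=u$ on $C_\sigma$, and $T_\beta=0$ on $C_{\sigma'}$ for all $\sigma'\not\cong\sigma$. If $u$ commutes with $\varpi$, we can also achieve that $d\alpha\wedge\beta$ vanishes at every point of $Y$.
\end{Lemma}

\begin{proof}
Let $\nu_0$ be the wedge product of the components of $\theta_y-\theta_x$ along an orthonormal basis of $\lf_0$. It descends to $Y$. Let $K$ be a form on $G\times G$ that is horizontal in each variable and invariant under the diagonal action of $L$. Then $K$ descends to $Y$ as well.

When $\alpha\wedge\nu_0\wedge K$ acts on a horizontal form, all $\ell$ directions of $\lf$ in the variable $x$ must be supplied by $\alpha\wedge\nu_0$. So, up to non-zero constants depending on the degree, this action is the integral operator with kernel $K$ for the Poincar\'e pairing on $\calH$. In particular, it determines $K$.

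The kernel of $u$ is a $2m$-form on $G\times G$ with values in $\End(V_\sigma)$, which is horizontal and $L$-equivariant in each variable. Let $K$ be its trace. By Schur orthogonality, after rescaling the homogeneous components of $K$, the $n$-form $\beta_Y=\alpha\wedge\nu_0\wedge K$ acts by $u$ on $C_\sigma$ and by zero on all other $C_{\sigma'}$. If $u$ commutes with $\varpi$, then $d\alpha\wedge\beta_Y$ acts by zero on $\calH$ by Lemma \ref{lem:operators}(1). Hence $d\alpha\wedge K=0$ on $Y$.

It remains to extend $\beta_Y$. Write $TY=E\oplus I\oplus\R R$, where $E$ is the kernel of $\theta_y-\theta_x$, and $I$ is spanned by the fields $\bar Z$ with $Z$ taking values in $\lf_0$. By \eqref{eq:alpha}, $d\alpha$ is non-degenerate on $E$, and its kernel on $TY$ is $I\oplus\R R$. The symplectic complement of $E$ in $\ker\alpha$ has rank
\[
2n-2-4m=2(\ell-1),
\]
so it contains $I$ as a lagrangian subbundle. Choose a lagrangian complement $I'$ to $I$ in it, and extend $K$ and $\nu_0$ by zero on $I'$.

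Along $Y$, the form $d\alpha$ is now the sum of a form on $E$ and a section of $I^*\wedge I'^*$. The product of the second summand with $\nu_0$ is zero, since $\nu_0$ is a top form on $I$. The product of the first with $K$ is zero if $u$ commutes with $\varpi$. Finally, extend $\nu_0\wedge K$ arbitrarily from $Y$ to $SG$, and let $\beta$ be the product of $\alpha$ with this extension.
\end{proof}

\begin{Proposition}\label{prop:generic}
Suppose that $\sigma$ is not exceptional, and let $u$ be a smoothing operator on $C_\sigma$ that commutes with $\varpi$. Then some $\tau\in\calA^0$ acts by $u$ on $C_\sigma$ and by zero on all other $C_{\sigma'}$.
\end{Proposition}

\begin{proof}
Let $\beta$ be a vertical $n$-form such that $d\alpha\wedge\beta$ vanishes at every point of $Y$, and let $Z:G\to\lf_0$ be equivariant. We first find $\tau\in\calA^0$ with
\begin{equation}\label{eq:generic}
T_\tau=T_\beta\circ d\sigma'(Z)\quad\text{on every }C_{\sigma'}.
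\end{equation}

The covector $\iota_{\bar Z}d\alpha$ is conormal to $Y$. Choose a function $f$ on $SG$ such that $f=0$ and $df=-\iota_{\bar Z}d\alpha$ along $Y$. Let $W$ be the contact vector field with $\alpha(W)=f$. It is characterized by $\iota_Wd\alpha=(Rf)\alpha-df$, and $R$ is tangent to $Y$. Hence $W=\bar Z$ along $Y$.

Put $\omega=\iota_W\beta$. The form $\calL_W\beta$ is vertical, and $\alpha\wedge d\beta=d\alpha\wedge\beta$. Therefore
\[
\alpha\wedge d\omega=-\alpha\wedge\iota_Wd\beta=\iota_W(d\alpha\wedge\beta)-f\,d\beta ,
\]
which vanishes at every point of $Y$. The Rumin correction of $\omega$ then vanishes at every point of $Y$ too. So $\tau=D\omega$ pulls back to $d\iota_{\bar Z}\beta$ on $Y$. By Lemma \ref{lem:operators}, $T_\tau=-[d,T_\beta\iota_Z]$. On horizontal forms this equals $-T_\beta\iota_Zd$, and \eqref{eq:generic} follows from \eqref{eq:lie}.

Now let $e_1,\dots,e_n$ be an orthonormal basis of $\g$, and let $Z_i(x)$ be the orthogonal projection of $\Ad_{x^{-1}}e_i$ to $\lf_0$. These functions are equivariant, and at every point $\sum_id\sigma(Z_i)^2$ is the Casimir operator of $\lf_0$. This operator commutes with $L$, and so it is a scalar $s$. As the operators $d\sigma(Z_i)$ are skew-hermitian and $\sigma$ is not exceptional, we have $s\neq0$.

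The smoothing operators $s^{-1}u\circ d\sigma(Z_i)$ commute with $\varpi$. Realize them by forms $\beta_i$ as in Lemma \ref{lem:prescribe}, apply \eqref{eq:generic} to the pairs $(\beta_i,Z_i)$, and sum over $i$.
\end{proof}

\begin{Proposition}\label{prop:exceptional}
Suppose that $\sigma$ is exceptional.
\begin{enumerate}
\item If $\sigma$ is non-trivial, then every smoothing operator on $C_\sigma$ that commutes with $\nabla$ is induced by some $\tau\in\calA^0$.
\item If $\sigma$ is trivial, then every $\tau\in\calA^0$ acts on $C_\sigma$ as $[d,[\delta,u]]$, for some operator $u$ of degree zero that commutes with $\varpi$. Every smoothing operator $u$ that commutes with $\varpi$ occurs in this way.
\end{enumerate}
In both existence statements, $\tau$ can be chosen to act by zero on $C_{\sigma'}$ for all other exceptional $\sigma'$.
\end{Proposition}

\begin{proof}
Let $\tau=d\omega$ be vertical, and put $A=T_\omega$ and $u=T_{\alpha\wedge\omega}$. Then $u=[\vartheta,A]$ and $[\vartheta,u]=0$. Verticality of $\tau$ means that $d(\alpha\wedge\omega)=d\alpha\wedge\omega$, and so $[d,u]=[\varpi,A]$. Substituting $d=\nabla+\kappa\vartheta$, we obtain on $C_\sigma$
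\begin{equation}\label{eq:exceptional}
T_\tau=[\nabla,A]+\kappa u,\qquad[\varpi,A]=[\nabla,u].
\end{equation}
By (L1), the second equation determines $A$ from $u$. In particular, $T_\tau=0$ on $C_\sigma$ if $u=0$ there.

Every smoothing operator $u$ on $C_\sigma$ arises from some $\tau$, with the corresponding operator on every other $C_{\sigma'}$ equal to zero. Indeed, write the form of Lemma \ref{lem:prescribe} as $\alpha\wedge\omega$, and note that the Rumin correction of $\omega$ does not change $\alpha\wedge\omega$. This also proves the last assertion.

If $\kappa\neq0$ and $u$ commutes with $\nabla$, then \eqref{eq:exceptional} gives $A=0$ and $T_\tau=\kappa u$. This proves (1). If $\kappa=0$, write $u=u_0+[\varpi,b]$ as in (L3). The second equation in \eqref{eq:exceptional} is solved by $A=[\delta,u_0]+[d,b]$. Hence $T_\tau=[d,[\delta,u_0]]$, which proves (2).
\end{proof}

\subsection{The simple modules}
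For a finite set $F$ of irreducible representations of $G$, put
\[
e_F=\sum_{\lambda\in F}\dim\lambda\cdot\overline{\tr\lambda}\,\vol\in\calA .
\]
This is an idempotent. By Lemma \ref{lem:operators}(4), it acts as the projection onto the corresponding isotypic components for left translations. The space $e_F\calH$ is finite-dimensional.

\begin{Proposition}\label{prop:simple}
\begin{enumerate}
\item Each $\calM^k(\calO,\sigma)$ is a submodule of $C_\sigma$. If it is non-zero, then it is simple, and $\calA^0$ acts non-trivially on it.
\item The non-zero modules $\calM^k(\calO,\sigma)$ are pairwise non-isomorphic.
\item If $\sigma$ is non-trivial, then $C_\sigma$ is a finite direct sum of copies of the modules $\calM^k(\calO,\sigma)$. If $\sigma$ is trivial, then $C_\sigma$ has a filtration with five subquotients, each of which is either such a direct sum or is annihilated by $\calA^0$.
\end{enumerate}
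\end{Proposition}

\begin{proof}
We abbreviate $\calM^k=\calM^k(\calO,\sigma)$. The action of $\calA$ commutes with $\varpi$, hence with $\Lambda$ by (L2), and in the exceptional case also with $\nabla$. So each $\calM^k$ is a submodule.

Suppose first that $\sigma$ is non-trivial. Put $Q=\nabla$ if $\sigma$ is exceptional, and $Q=\varpi$ otherwise. The maps $\varpi^j:C_\sigma^{m-j}\to C_\sigma^{m+j}$ are bijective, and in the exceptional case they are non-zero multiples of $\nabla^{2j}$. In both cases, then, $Q$ has the hard Lefschetz property, and its primitive subspaces are the $\calM^k$. The Lefschetz decomposition
\[
C_\sigma=\bigoplus_{k=0}^m\bigoplus_jQ^j\calM^k,
\]
where $j$ runs over the exponents for which $Q^j$ is injective on $\calM^k$, proves (3).

Let $v,w\in\calM^k$ with $v\neq0$. Choose $F$ with $e_Fv\neq0$, and a linear map $u':e_F\calM^k\to\calM^k$ that sends $e_Fv$ to $w$. Define
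\[
u(Q^j\gamma)=Q^ju'(e_F\gamma),\qquad\gamma\in\calM^k,
\]
and let $u$ vanish on the other summands. Then $u$ commutes with $Q$. It factors through $e_F$, and so it is smoothing. By Propositions \ref{prop:generic} and \ref{prop:exceptional}, some element of $\calA^0$ acts by $u$ and thus sends $v$ to $w$. This proves (1).

Now let $\sigma$ be trivial, and consider the submodules
\[
B=d\delta\,C_\sigma\ \subset\ N=\ker d\cap\ker\delta\ \subset\ N'=\ker d\delta\ \subset\ C_\sigma .
\]
As $d\delta$ commutes with $\mathfrak{sl}_2$, we have $\calM^k\subset P_\sigma^k$ and $B=\bigoplus_{k,j}\varpi^j\calM^k$. On $N$, the operator $[d,[\delta,u]]$ equals $d\delta u$. By Proposition \ref{prop:exceptional}(2), $\calA^0$ therefore annihilates $N/B$.

Given $v\neq0$ and $w=d\delta w'$ in $\calM^k$, with $w'\in P_\sigma^k$, we construct as above a smoothing operator $u$ with $uv=w'$. It commutes with $\varpi$ and vanishes on the primitive forms of other degrees. The corresponding element of $\calA^0$ sends $v$ to $w$, proving (1). Moreover, $d\delta$ identifies $C_\sigma/N'$ with $B$, and $(d,\delta)$ embeds $N'/N$ into $N\oplus N$. Intersecting the image of this embedding with $B\oplus B$ gives the remaining step of the filtration in (3).

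To prove (2), it suffices to find an element that acts by zero on exactly one of two given modules. The elements just constructed distinguish different values of $k$ for the same $\sigma$. If the orbits agree and $\sigma\not\cong\sigma'$, we use Proposition \ref{prop:generic} when one of the two representations is not exceptional, and Proposition \ref{prop:exceptional} otherwise. If $\calO\neq\calO'$, take $D\omega$ acting non-trivially on the first module. Then replace $\omega$ by $\zeta\omega$, where $\zeta\in C^\infty(S)$ equals $1$ near $\calO$ and $0$ near $\calO'$.
\end{proof}

\section{Localization of simple modules}\label{sec:localization}

In this section we complete the proof of Theorem \ref{thm:classification}. We show that a non-trivial simple module is supported on a single orbit and is annihilated by the corresponding ideal $\calK_\calO$. The problem then becomes finite-dimensional.

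Let $\calM$ be a simple $\calA$-module. We will repeatedly use the following observation. If $\mathcal I$ is an ideal with $\mathcal I\calM\neq0$, then the vectors annihilated by $\mathcal I$ form a proper submodule, which must be zero. Hence
\begin{equation}\label{eq:cyclic}
\mathcal Iv=\calM\quad\text{for all }v\neq0 .
\end{equation}
In particular, every vector is then fixed by some element of $\mathcal I$.

If $\calA^0\calM=0$, then $\calM$ is the trivial module. We assume from now on that $\calA^0\calM\neq0$.

\begin{Lemma}\label{lem:support}
There is an orbit $\calO\subset S$ such that every $\tau\in\calA$ that vanishes in a neighborhood of $Y=G\times\calO$ acts by zero on $\calM$.
\end{Lemma}

\begin{proof}
For an open $\Ad$-invariant set $U\subset S$, let $\calA_U$ consist of the elements of $\calA$ supported in $G\times U$. By \eqref{eq:local}, this is an ideal. Suppose that every orbit has an invariant neighborhood $U$ with $\calA_U\calM=0$. Take a finite partition of unity $(\zeta_i)$ subordinate to these neighborhoods. The identity $D\omega=\sum_iD(\zeta_i\omega)$ shows that $\calA^0\calM=0$, a contradiction.

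So there is an orbit $\calO$ with $\calA_U\calM=\calM$ for all its invariant neighborhoods $U$. If $\tau$ vanishes on $G\times U$, then $\tau*\calA_U=0$ by \eqref{eq:local}, and hence $\tau\calM=0$.
\end{proof}

We fix this orbit, and let $c$ be the constant of Lemma \ref{lem:neumann}.

\begin{Lemma}\label{lem:fixed}
If $\tau\in\calA^0$ satisfies $|\tau|<c$ at every point of $Y$, then $\tau$ fixes no non-zero vector of $\calM$.
\end{Lemma}

\begin{proof}
Choose an invariant function $\zeta$ on $S$ that equals $1$ on an invariant neighborhood $U$ of $\calO$ and satisfies $\|\zeta\tau\|_0<c$. By Lemma \ref{lem:neumann}, $\gamma=\sum_{j\geq1}(\zeta\tau)^{*j}$ is a smooth form. On $G\times U$ it equals $\sum_{j\geq1}\tau^{*j}$, and so it is closed and vertical there. Writing $\tau=d\omega$, we have on $G\times U$
\[
\gamma=\tau+\gamma*\tau=d(\omega\pm\gamma*\omega).
\]
Thus $\tau'=D(\omega\pm\gamma*\omega)\in\calA^0$ agrees with $\gamma$ on $G\times U$. By Lemma \ref{lem:support}, the element $\tau'-\tau-\tau'*\tau$ acts by zero. If $\tau v=v$, this gives $0=\tau'v-v-\tau'v=-v$.
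\end{proof}

We also need a standard fact about an idempotent $e$ in an algebra $\calA$, see \cite[Section 6.2]{green}. The assignment $\calM\mapsto e\calM$ is exact. It induces a bijection from the isomorphism classes of simple $\calA$-modules with $e\calM\neq0$ to those of simple $e\calA e$-modules. For an algebra without unit, one applies this after adjoining a unit.

\begin{proof}[Proof of Theorem \ref{thm:classification}]
By Proposition \ref{prop:simple}, the listed modules are simple and pairwise non-isomorphic. Let $\calM$ and $\calO$ be as above.

We claim that $\calK_\calO\calM=0$. Otherwise, by \eqref{eq:cyclic}, some $\tau\in\calK_\calO$ fixes a non-zero vector. So does its power $\tau^{*n(n+1)}$, which vanishes at every point of $Y$ by Lemma \ref{lem:nilpotent}. This contradicts Lemma \ref{lem:fixed}.

Next, we claim that $e_F\calM\neq0$ for some $F$. Take $\tau\in\calA^0$ and $v\neq0$ with $\tau v=v$. By the classical Peter--Weyl theorem, there is a measure $\nu=f\vol$, with $f$ a finite sum of matrix coefficients, such that $\|\tau-\nu*\tau\|_0<c$. We have $\nu=e_F*\nu$ for a suitable $F$. If $e_F\calM=0$, then $\tau-\nu*\tau\in\calA^0$ fixes $v$, again contradicting Lemma \ref{lem:fixed}.

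Put $e=e_F$. Then $e\calM$ is a simple module over $e\calA e/e\calK_\calO e$. This algebra acts faithfully on the finite-dimensional space
\[
e\calH=\bigoplus_\sigma eC_\sigma\otimes V_\sigma^* .
\]
Every simple module of a finite-dimensional algebra is a composition factor of each faithful module. So $e\calM$ is a composition factor of some $eC_\sigma$. By \eqref{eq:cyclic}, it is not annihilated by $e\calA^0e$. Proposition \ref{prop:simple}(3) now gives $e\calM\cong e\calM^k(\calO,\sigma)$ for some $k$, and hence $\calM\cong\calM^k(\calO,\sigma)$.

Finally, let $\mathcal J\subset\calA^0$ be the ideal of elements that act by zero on all simple modules. By Proposition \ref{prop:simple}(3), $\mathcal J^5$ annihilates every $C_\sigma$. Thus $\mathcal J^5\subset\calK_\calO$ for every orbit $\calO$. Since the sets $G\times\calO$ cover $SG$, Lemma \ref{lem:nilpotent} gives $\mathcal J^{5n(n+1)}=0$. The preimage of $\mathcal J$ in $\calV^\infty(G)$ is nilpotent as well, because $\chi*\chi=0$.
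\end{proof}

\section{Bi-invariant valuations}\label{sec:biinvariant}

The bi-invariant valuations are cut out by the idempotent $\vol$, so their representations can be read off from Theorem \ref{thm:classification}. The remaining questions concern the exterior algebra of $\g/\lf$.

\subsection{Irreducible representations}

\begin{proof}[Proof of Theorem \ref{thm:biinvariant}]
By \eqref{eq:convolution}, convolution with $\vol$ on the left or on the right averages a form over left or right translations. Hence $\calV^\infty(G)^{G\times G}/\C\chi=e\calA e$ with $e=\vol$. Its simple modules are the non-zero spaces $e\calM=\calM^G$, with $\calM$ as in Theorem \ref{thm:classification}. They are pairwise non-isomorphic. They are finite-dimensional, since
\[
C_\sigma^G=\big(\textstyle\bigwedge(\g/\lf)^*\otimes V_\sigma\big)^L .
\]

The algebra $\calV^\infty(G)^{G\times G}$ has the unit $\vol$. If $\phi$ has no left inverse, then it lies in a maximal left ideal, and so it has a kernel on some simple module. Thus an element $\phi$ that acts invertibly on all simple modules has a left inverse $\psi$. The same argument applies to $\psi$, and it follows that $\phi$ is invertible. The converse is clear.

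Let $h$ be the number of positive roots, and suppose that $h\geq4$. Then the rank is at least two, and we can choose a root $r$ and a regular unit vector $\xi\in\mathfrak t$ such that $r$ does not vanish on $\mathfrak t\cap\xi^\perp$. Here $L$ is the maximal torus and $m=h$. The character $\sigma$ with weight $-r$ is not exceptional. Let $\varepsilon_s\in(\g/\mathfrak t)^*\otimes\C$ denote a vector of weight $s$. The space of $1$-forms of weight $r$ is spanned by $\varepsilon_r$. The space of $3$-forms of weight $r$ contains the $h-1$ independent forms $\varepsilon_r\wedge\varepsilon_s\wedge\varepsilon_{-s}$, where $s\neq\pm r$ is a positive root. Therefore
\[
\dim\calM^3(\calO,\sigma)^G\geq h-2\geq2 .
\]

Suppose now that $h\leq3$. Then $\calO$ is a product of at most three $2$-spheres, or $\C P^2$, or the flag manifold of $\mathrm{SU}(3)$. If $\sigma$ is non-trivial, it suffices to see that $\sigma^*$ occurs at most once among the primitive $k$-forms on $\g/\lf$.

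For a product of spheres, $L$ acts through a torus. As a module over the Lefschetz $\mathfrak{sl}_2$, each space of non-zero weight is $(\C^2)^{\otimes j}$ with $j\leq2$, which is multiplicity-free. For $\C P^2$, the primitive forms of each bidegree are irreducible, and different bidegrees of the same total degree have different central characters. For the flag manifold, the weight space of a root is $(\C^2\otimes\C^2)\oplus\C^2$, which is multiplicity-free, and the other spaces of non-zero weight are irreducible.

If $\sigma$ is trivial, then $\calM^k(\calO,\sigma)^G$ consists of differentials of invariant $(k-1)$-forms, with $k\leq3$. On a symmetric space, all invariant forms are closed. The flag manifold has no invariant $1$-forms, and its invariant $2$-forms make up a $3$-dimensional space in which the closed ones have dimension $b_2=2$. In every case, the dimension is at most one.
\end{proof}

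\subsection{The tube coefficients}

\begin{proof}[Proof of Theorem \ref{thm:tubes}]
Let $\tau\in\calA$. Recall that $R=-\bar\xi$ on $Y$, and that $T_\tau$ commutes with $d$. By Lemma \ref{lem:operators},
\[
T_{\calL_R\tau}=[d,T_\tau\iota_\xi]=T_\tau\calL_\xi ,
\]
which equals $\kappa T_\tau$ on $C_\sigma$. As $\upsilon_j=\partial^j\vol/j!$, the first assertion follows from \eqref{eq:derivative}.

By Theorem \ref{thm:biinvariant}, the spectrum of $\upsilon_1$ consists of its eigenvalues on the simple modules. The trivial module contributes $0$. If $\kappa\neq0$, then $\sigma$ is non-trivial. By Proposition \ref{prop:simple}(3), some $\calM^k(\calO,\sigma)^G$ is then non-zero if and only if $C_\sigma^G\neq0$. So the spectrum is the set of all eigenvalues of $\ad_\xi$ on $\bigwedge(\g/\lf)^*\otimes\C$, as $\xi$ runs over the unit sphere of $\mathfrak t$. These are the numbers
\[
i\sum_{r\in\Sigma}r(\xi),
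\]
where $\Sigma$ is any set of roots.

The modulus of such a sum is at most $\sum_{r(\xi)>0}r(\xi)\leq2|\rho|$. Taking for $\Sigma$ the positive roots gives $2i\rho(\xi)$. If the rank is at least two, the unit sphere of $\mathfrak t$ is connected, and these values fill the interval. In rank one there is a single positive root, and we obtain $0$ and $\pm2i|\rho|$.
\end{proof}

\section{Symmetric spaces of rank one}\label{sec:rank_one}

In this final section we realize some of the exceptional modules by valuations on homogeneous spaces. The relevant orbit is the space of oriented geodesics.

\begin{proof}[Proof of Theorem \ref{thm:rank_one}]
Write $X=G/H$, with Cartan decomposition $\g=\mathfrak h\oplus\mathfrak p$. Normalize the metric of $G$ so that it induces that of $X$, and take a unit vector $\xi\in\mathfrak p$. The map
\[
q:G\to SX,\qquad q(x)=x\cdot\xi,
\]
is the quotient by $H\cap L$. Since $X$ has rank one, the Lie algebra of $H\cap L$ is $\lf_0$, and so $m=\dim X-1$. We have $q^*\alpha=\vartheta$ and $J(q(x))=\Ad_x\xi$. The Reeb field lifts to the left-invariant field $\xi$.

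The map $(y,x)\mapsto(yx^{-1},q(x))\in G\times SX$ transforms $p_1$, $p_2$, and $p$ into $\Phi(y,x)$, $q(x)$, and $q(y)$. As in Lemma \ref{lem:operators}(5), Proposition \ref{prop:convolution} gives
\begin{equation}\label{eq:intertwine}
q^*\tau_{\phi*\psi}=T_{\tau_\phi}\,q^*\tau_\psi ,\qquad\phi\in\calV^\infty(G),\ \psi\in\calV^\infty(X).
\end{equation}

Let $\kappa\neq0$ be an eigenvalue of $\partial$. By \eqref{eq:derivative}, the map $\psi\mapsto\tau_\psi$ embeds the eigenspace into the space of closed vertical $(m+1)$-forms $\tau$ with $\calL_R\tau=\kappa\tau$. It is onto, because each such form equals $d(\kappa^{-1}\iota_R\tau)$.

Let $\tau$ be a non-zero vertical $(m+1)$-form with $\calL_R\tau=\kappa\tau$. Then $q^*\tau=\vartheta\wedge\gamma$, where $\gamma=\iota_\xi q^*\tau$ is horizontal, invariant under $H\cap L$, and satisfies $\calL_\xi\gamma=\kappa\gamma$. Since $L$ is connected, $\gamma$ lies in $C^m_\sigma$ for a non-trivial exceptional character $\sigma$, which is determined by $\kappa$ and is trivial on $H\cap L$. Conversely, every element of $C^m_\sigma$ arises in this way. Moreover,
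\[
d(\vartheta\wedge\gamma)=\varpi\wedge\gamma-\vartheta\wedge\nabla\gamma .
\]
As $\nabla^2=-\kappa\varpi$, this vanishes if and only if $\nabla\gamma=0$, that is, if and only if $\gamma\in\calM^m(\calO,\sigma)$.

The operators $T_{\tau_\phi}$ commute with $\vartheta$. By \eqref{eq:intertwine}, the eigenspace is therefore a submodule isomorphic to $\calM^m(\calO,\sigma)$, which is simple by Proposition \ref{prop:simple}.
\end{proof}

\end{document}
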